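\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\Xsep}{{X^{\operatorname{sep}}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\rmT}{\operatorname{T}}
\newcommand{\rmE}{\operatorname{E}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Deciding the Tate conjecture for divisors]{Deciding the Tate conjecture for divisors in positive characteristic, and computing cycle class groups}
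\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether a given smooth projective variety over a finitely generated field of positive characteristic satisfies the Tate conjecture for divisors. As a result, the N\'eron--Severi group can be computed whenever the divisor classes span a subspace of codimension at most $1$ in the space of Tate classes. This applies unconditionally to almost all surfaces in $\PP^3$ over large finite fields of odd characteristic. In any characteristic, we also compute the rank of the group of cycles modulo numerical equivalence assuming only the Tate conjecture for the given variety, and not that numerical and homological equivalence agree.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely generated field $k$, a prime $\ell$ invertible in $k$, and a smooth projective geometrically integral $k$-variety $X$. Poonen, Testa, and van Luijk \cite{PTvL} compute $\NS\Xsep$ by closing in on its rank from two sides. A search for divisors gives lower bounds. \'Etale cohomology with finite coefficients gives upper bounds, the best of which is the dimension of the space of Tate classes in $\HH^2(\Xsep,\Q_\ell(1))$. Call the difference between that dimension and $\rk\NS\Xsep$ the \defi{defect} of $X$. The Tate conjecture says that the defect is $0$, and their algorithm halts exactly when this is so.

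We weaken this hypothesis for all varieties in positive characteristic. We give an algorithm that always halts and decides whether the defect is $0$ (Theorem~\ref{T:decide}). From it we obtain an algorithm for $\NS\Xsep$ whose output is always correct and which halts whenever the defect is at most $1$ (Theorem~\ref{T:NS}). Over a finite field, one dimension may be missing for each eigenvalue of Frobenius separately.

The weaker hypothesis can be verified without proving that any new class is algebraic. It holds, for instance, whenever the Tate classes form a space of dimension at most $2$. In particular, our algorithm halts unconditionally on a proportion tending to $1$ of the smooth surfaces of a given degree in $\PP^3$ over $\F_{p^n}$, for $p$ odd and $n\to\infty$ (Corollary~\ref{C:P3}). In even degree the functional equation forces a primitive Tate class on every such surface, and the algorithm of \cite{PTvL} halts only if this class is algebraic. We also compute unconditionally the Mordell--Weil rank of any Jacobian of analytic rank at most $1$ over a global function field (Corollary~\ref{C:Jac}).

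In codimension $i$, \cite[Theorem~8.15(a)]{PTvL} computes $\rk\Num^i\Xsep$ under two conjectures for $X$: the Tate conjecture, and the equality of numerical and homological equivalence. We remove the second, in every characteristic (Theorem~\ref{T:Num}).

The decision procedure rests on a bound for a \emph{part} of the N\'eron--Severi lattice of a surface over a finite field. If the part of $\HH^2$ cut out by a correspondence is algebraic, then it is spanned by divisors of explicitly bounded size, whether or not the remaining Tate classes are algebraic (Proposition~\ref{P:bound}). We then convert the Tate conjecture for $X$ into an equivalent statement about correspondences on one such surface.

The ideal result would be an algorithm for $\NS\Xsep$ that provably halts on every input. We do not obtain this: our method separates defect $0$ from positive defect, but does not in general separate defect $1$ from defect $2$. We also prove nothing new about divisors in characteristic~$0$.

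\section{Previous approaches}

The following work is closest to ours.
\begin{itemize}
\item Madore and Orgogozo \cite{MO} proved that \'etale cohomology with finite coefficients is computable, which was a further hypothesis in \cite{PTvL}. Kweon and Venkatesh \cite{KV} compute the torsion component of the Picard scheme unconditionally. For the full N\'eron--Severi group they refer to the conditional algorithm of \cite{PTvL} as the best available.
\item For a surface over a finite field, the Tate conjecture implies the Artin--Tate formula \cite{Tat,Mil75}, which bounds the discriminant of the N\'eron--Severi lattice. The idea of limiting a search by such a formula goes back to Manin \cite{Man}; see also \cite{CTTV}. Theorem~\ref{T:decide} for surfaces over finite fields can be deduced in this way, and we do not regard that case as new. The formula is not available when only some Tate classes are assumed algebraic, as happens when we treat one eigenvalue at a time or work over a function field.
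\item De Jong and Morrow \cite[Theorem~4.3]{Mor}, Ambrosi \cite{Amb1}, and Kahn \cite{Kah} showed that the Tate conjecture for all surfaces over finite fields implies the conjecture for divisors in positive characteristic. We need an equivalence for an individual variety. Proposition~\ref{P:good} refines \cite[Lemma~4.2]{Mor}, and its proof follows the idea of Deligne's theorem \cite[4.5.1]{Del}. We also use Morrow's variational Tate theorem, Ambrosi's specialization theorem \cite{Amb2}, the Frattini argument of \cite[\S10.6]{Ser}, and a correspondence of the kind used by Murre \cite{Mur} to split off the Picard motive.
\end{itemize}

\section{Notation}

We write $p$ for the characteristic and $i$ for codimension. As in \cite{PTvL}, \defi{nice} means smooth, projective, and geometrically integral. A bar denotes base change to an algebraic closure, and $G_k$ is the absolute Galois group. A \defi{Tate class} is an element of $\HH^{2i}(\ol X,\Q_\ell(i))$ with open stabilizer in $G_k$. The statement $\rmT^i(X,\ell)$ says that cycles span the Tate classes. The statement $\rmE^i(X,\ell)$ says that numerically trivial codimension $i$ cycles have class $0$. The groups $\NS$ and $\Num^i$ have the same ranks for $\Xsep$ and $\ol X$ \cite[Proposition~6.1]{PTvL}. Put
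\[
 V(X)=\HH^2(\ol X,\Q_\ell(1)),\qquad A(X)=(\NS\ol X)\otimes\Q_\ell\subseteq V(X).
\]

Suppose that $k=\F_q$. Let $F$ be the geometric Frobenius on $V(X)$, so the $q$-power Frobenius endomorphism $\Fr$ of $\ol X$ acts as $qF$. Let $\Phi_m$ be the $m$th cyclotomic polynomial, and let $V_m(X)$ be the kernel of a high power of $\Phi_m(F)$. Put
\[
 A_m(X)=A(X)\cap V_m(X),\qquad t_m(X)=\frac{\dim V_m(X)/A_m(X)}{\deg\Phi_m}\in\Z_{\ge0}.
\]
Then $A(X)=\bigoplus_m A_m(X)$. Moreover, $\rmT^1(X,\ell)$ holds if and only if every $t_m(X)$ is $0$ \cite[Remark~7.12 and Proposition~7.13]{PTvL}.

Let $W$ be the ring of Witt vectors of $\ol\F_p$, with Frobenius automorphism $\sigma$.

\section{Lemmas of linear algebra}

\begin{lemma}\label{L:semilinear}
Let $M$ be a $W$-module generated by $\beta$ elements, and let $\psi$ be a $\sigma$-linear endomorphism of $M$.
\begin{enumerate}[\upshape (a)]
\item For $x\in M$, the module $M_x=\sum_{j\ge0}W\psi^jx$ is generated by $x,\dots,\psi^{\beta-1}x$.
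\item We have $p^\beta M\subseteq(\psi-p)M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $M_x/pM_x$ has dimension at most $\beta$. In it, the span of $x,\dots,\psi^{j-1}x$ grows strictly with $j$ until it is $\psi$-stable, at which point it is everything. Apply Nakayama's lemma.

(b) Let $x\in M$. By (a) there is a relation $\sum_{j=0}^\beta a_j\psi^jx=0$ with $a_\beta=1$. For $b\in W$,
\[
 ba_j\psi^jx=\psi^j\bigl(\sigma^{-j}(a_jb)x\bigr)\equiv p^j\sigma^{-j}(a_jb)x \pmod{(\psi-p)M}.
\]
Hence $f(b)x\in(\psi-p)M$, where $f(b)=\sum_j p^j\sigma^{-j}(a_jb)$. Let $v\le\beta$ be the least valuation of the $p^ja_j$. Modulo $p$, the $\Z_p$-linear map $p^{-v}f\colon W\to W$ is a nonconstant polynomial in $b^{1/p^\beta}$, so it is surjective on $\ol\F_p$. By completeness it is surjective on $W$. Thus $p^\beta\in f(W)$.
\end{proof}

The next lemma is a special case of the slope estimates of \cite{Kat}.

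\begin{lemma}\label{L:slope}
Let $\Lambda$ be a free $\Z$-module of rank at most $\beta$, and let $\psi=1\otimes\sigma$ act on $\Lambda\otimes W[1/p]$. If $M$ is a $W$-lattice in this space with $p\psi M\subseteq M$, then $p^\beta M$ lies in the $W$-span of $M\cap(\Lambda\otimes\Q_p)$.
\end{lemma}

\begin{proof}
The module $M'=\sum_{j\ge0}\psi^jM$ is a lattice, because $\psi$ preserves each $p^{-a}\Lambda\otimes W$. Lemma~\ref{L:semilinear}(a), applied in $M'$, gives $M'=\sum_{j<\beta}\psi^jM$. Hence $p^\beta M\subseteq p^\beta M'\subseteq M$. Since $\psi$ preserves volumes, $\psi M'=M'$. By Lang's theorem and successive approximation, $M'$ has a basis of $\psi$-fixed vectors, and these lie in $\Lambda\otimes\Q_p$.
\end{proof}

\begin{lemma}\label{L:reflection}
Let $E$ be a nondegenerate quadratic space over a field of characteristic $0$. Let $G\subseteq\operatorname{O}(E)$ be a group generated by reflections that acts semisimply, with $E^G=0$. Then for any $g\in\operatorname{GL}(E)$ and any scalar $\lambda\ne0$, there is $u\in G$ such that $\lambda$ is not an eigenvalue of $gu$.
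\end{lemma}

\begin{proof}
Otherwise $\sum_{j\ge0}(-\lambda)^{-j}\tr(gu\mid\bigwedge^jE)=0$ for all $u\in G$. The constant function $1$ on $G$ is then a sum of matrix coefficients of the semisimple representation $\bigoplus_{j\ge1}\bigwedge^jE$. So there is a nonzero invariant $w\in\bigwedge^jE$ for some $j\ge1$. If the reflection in a vector $v$ fixes $w$, then the contraction of $w$ with $v$ is $0$. The vectors whose reflections lie in $G$ span $E$, because $E^G=0$. Hence $w=0$, a contradiction.
\end{proof}

\section{Bounds for a part of the N\'eron--Severi lattice}\label{S:bound}

In this section $Y$ is a nice surface over a finite field, with a fixed projective embedding. Let $N=\Num^1\ol Y$, let $h\in N$ be the hyperplane class, and put
\[
 \delta=h^2,\qquad \beta=\sum_{a+b=2}\dim\HH^a(Y,\Omega^b).
\]
For every prime $\ell\ne p$, let $H_\ell$ be $\HH^2(\ol Y,\Z_\ell(1))$ modulo torsion. Let $H=\HH^2_{\mathrm{cris}}(\ol Y/W)$, with its $\sigma$-linear Frobenius $\varphi$, and let $H_p$ be $H$ modulo torsion. Since $H/pH$ embeds in de Rham cohomology, $H$ is generated by $\beta$ elements.

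By Poincar\'e duality, the lattices $H_\ell$ and $H_p$ are unimodular. They contain $N\otimes\Z_\ell$ and $N\otimes W$ respectively, because the intersection form on $N$ is nondegenerate. By the Hodge index theorem, $h^\perp\subseteq N\otimes\Q$ is negative definite. So every subspace of $N\otimes\Q$ containing $h$ is nondegenerate.

\begin{lemma}\label{L:saturation}
Let $\Lambda$ be a saturated subgroup of $N$.
\begin{enumerate}[\upshape (a)]
\item For $\ell\ne p$, the module $\Lambda\otimes\Z_\ell$ is saturated in $H_\ell$.
\item The saturation $M$ of $\Lambda\otimes W$ in $H_p$ satisfies $p^{2\beta}M\subseteq\Lambda\otimes W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Kummer sequence, the cokernel of $(\NS\ol Y)\otimes\Z_\ell\to\HH^2(\ol Y,\Z_\ell(1))$ is the Tate module of the Brauer group, which is torsion-free.

(b) By \cite[II, (5.8.5) and Th\'eor\`eme~5.14]{Ill}, the cokernel of $(\NS\ol Y)\otimes\Z_p\to H^{\varphi=p}$ is likewise a Tate module, hence torsion-free. On $\Lambda\otimes W[1/p]$ we have $\varphi=p(1\otimes\sigma)$, and $\varphi M\subseteq M$. By Lemma~\ref{L:slope}, it suffices to show that $p^\beta y\in\Lambda\otimes\Z_p$ for each $y\in M\cap(\Lambda\otimes\Q_p)$.

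Lift $y$ to $\tilde y\in H$. Then $(\varphi-p)\tilde y$ is torsion. Lemma~\ref{L:semilinear}(b), applied to the torsion submodule of $H$, gives a torsion element $z$ such that $p^\beta\tilde y-z\in H^{\varphi=p}$. A nonzero multiple of this element comes from $(\NS\ol Y)\otimes\Z_p$, so the element itself does. Thus $p^\beta y$ lies in $(N\otimes\Z_p)\cap(\Lambda\otimes\Q_p)=\Lambda\otimes\Z_p$.
\end{proof}

A \defi{correspondence} on $Y$ is a codimension $2$ cycle with integer coefficients on $\ol Y\times\ol Y$, up to rational equivalence. It acts compatibly on $N$, on each $H_\ell$, and on $H_p$. Indeed, a prime cycle has a resolution $(a,b)\colon S\to\ol Y\times\ol Y$ and acts as $b_*a^*$; the map $b_*$ is integral because it is the adjoint of $b^*$ between unimodular lattices. The characteristic polynomial of a correspondence on $H_\ell$ or $H_p$ lies in $\Z[T]$ and does not depend on the prime (\cite[Theorem~2]{KM}, with the cycle classes of \cite{GM}). The transpose $\gamma^t$ of a correspondence $\gamma$ acts as its adjoint.

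Given $\gamma$, define
\[
 \omega=\delta\cdot\Delta-h\times h,\qquad \theta=\omega\gamma\gamma^t\omega,
\]
where $\Delta$ is the diagonal. Then $\omega$ kills $h$ and acts as $\delta$ on $h^\perp$, and $\theta$ is self-adjoint. Write the characteristic polynomial of $\theta$ on $V(Y)$ as $T^uQ(T)$ with $Q(0)\ne0$, and put
\[
 e=\delta\,|Q(0)|\,p^{4\beta},\qquad R=(\beta e)^\beta .
\]

\begin{proposition}\label{P:bound}
Let $L\subseteq N\otimes\Q$ be any subspace containing $h$ and every $x\in N$ with $x.h=0$ and $-x^2\le R$. Then $\gamma$ is invertible on $V(Y)/A(Y)$ if and only if $\dim Q(\theta)L=u$.
\end{proposition}

\begin{proof}
Write $V=V(Y)$ and $A=A(Y)$. Both $\gamma$ and $\gamma^t$ preserve $A$, so both preserve the decomposition $V=A\oplus A^\perp$. On $A^\perp\simeq V/A$ we have $\theta=\delta^2\gamma\gamma^t$. Hence $\gamma$ is invertible on $V/A$ if and only if the generalized kernel of $\theta$, which has dimension $u$, lies in $A$. Since $Q(\theta)$ maps $V$ into this generalized kernel, the ``if'' statement follows.

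Conversely, suppose that $\gamma$ is invertible on $V/A$. Then the generalized kernel $U$ of $\theta$ on $N\otimes\Q$ has dimension $u$. It therefore spans the generalized kernel in $H_\ell\otimes\Q$ for every prime $\ell$, including $\ell=p$. It contains $h$. On the definite space $U\cap h^\perp$, the operator $\theta$ is nilpotent and self-adjoint, hence zero. So $\theta U=0$, and $Q(\theta)$ is $Q(0)$ times the orthogonal projection onto the span of $U$.

Let $\Lambda=N\cap U\cap h^\perp$, and let $\pi$ be the orthogonal projection onto its span. Then $\delta Q(0)\pi=\omega Q(\theta)$, so this operator preserves $H_\ell$ for every prime $\ell$.

We claim that $e\lambda\in\Lambda$ for each $\lambda$ in the dual lattice $\Lambda^\vee$. First let $\ell\ne p$. By Lemma~\ref{L:saturation}(a), pairing with $\lambda$ extends from $\Lambda\otimes\Z_\ell$ to a $\Z_\ell$-valued functional on $H_\ell$. By unimodularity, $\lambda\in\pi(H_\ell)$. Hence $\delta Q(0)\lambda$ lies in $H_\ell$, and so in $\Lambda\otimes\Z_\ell$.

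At $p$, let $M$ be as in Lemma~\ref{L:saturation}(b). Pairing with $p^{2\beta}\lambda$ is integral on $M$, so in the same way $p^{2\beta}\lambda\in\pi(H_p)$. Hence $\delta Q(0)p^{2\beta}\lambda\in M$, and so $e\lambda\in\Lambda\otimes W$. This proves the claim.

Thus $\Lambda$ is a definite integral lattice of rank $r\le\beta$ whose discriminant is at most $e^r$ in absolute value. Minkowski's second theorem gives independent $x_1,\dots,x_r\in\Lambda$ with $\prod(-x_j^2)\le r^re^r\le R$. Each factor is at least $1$, so each $x_j$ lies in $L$. Therefore $U\subseteq L$ and $Q(\theta)L=U$.
\end{proof}

\section{Cycles under hypersurface sections}

Let $Z$ be a nice variety of dimension at least $3$ over $\F_q$, with a projective embedding, and let $m\ge1$. Let $\mu$ be the least common multiple of $m$ and the orders of the roots of unity that are eigenvalues of $F$ on $V(Z)$. If $s$ is prime to $\mu$, then $V_m(Z)$ does not change when the ground field is extended to $\F_{q^s}$.

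Call a surface $Y\subseteq Z_{\F_{q^s}}$ \defi{$m$-good} if
\begin{itemize}
\item $s$ is prime to $\mu$,
\item $Y$ is obtained by taking successive smooth hypersurface sections over $\F_{q^s}$, and
\item $\dim V_m(Y)=\dim V_m(Z)$.
\end{itemize}

\begin{proposition}\label{P:good}\hfill
\begin{enumerate}[\upshape (a)]
\item An $m$-good surface exists. If $\dim Z=3$, it can be chosen transversal to any given smooth surface in $\ol Z$.
\item If $Y$ is $m$-good, then restriction gives isomorphisms $V_m(Z)\to V_m(Y)$ and $A_m(Z)\to A_m(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A dense open subset of a Grassmannian has points over all sufficiently large finite extensions of $\F_q$. So, after an extension of degree prime to $\mu$, Bertini's theorem and weak Lefschetz reduce us to $\dim Z=3$. After another such extension we may choose a general Lefschetz pencil of quadric sections \cite[XVII]{SGA7}. All but finitely many of its members are transversal to the given surface.

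Let $U\subseteq\PP^1$ parametrize the smooth members. The second cohomology of a geometric fiber, twisted by $1$, is an orthogonal sum $V(Z)\oplus E$ of $\pi_1(U)$-modules, and $E^{\pi_1(\ol U)}=0$ \cite[4.3.9]{Del}. The group $\pi_1(\ol U)$ acts semisimply \cite[3.4.1]{Del}, and it is topologically generated by the inertia groups. By the Picard--Lefschetz formula in even fiber dimension, each inertia element acts trivially or as a reflection. This includes $p=2$; see \cite[XV]{SGA7} and \cite[4.2--4.3]{Del}.

Fix a primitive $m$th root of unity $\zeta\in\ol\Q_\ell$. Consider the elements of $\pi_1(U)$ that have degree $1$ modulo $\mu$ and do not have $\zeta$ as an eigenvalue on $E$. They form an open set stable under conjugation, which is nonempty by Lemma~\ref{L:reflection}. By the Chebotarev density theorem, it contains the Frobenius elements of infinitely many closed points of $U$.

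For such a point, the characteristic polynomial of Frobenius on $E$ has rational coefficients, being a quotient of two such polynomials. So it is prime to $\Phi_m$, and the fiber is $m$-good.

(b) By hard Lefschetz, restriction from $Z$ or from any intermediate section to $Y$ is injective on $\HH^2$. This holds both in $\ell$-adic cohomology \cite[4.1.1]{Del} and in rational crystalline cohomology \cite{KM}. The first isomorphism follows by comparing dimensions. So does its crystalline analogue, since $\Fr$ has the same characteristic polynomials in the two theories \cite{KM}.

The space $A_m(Y)$ is spanned by the $x\in(\NS\ol Y)\otimes\Q$ killed by $\Phi_m(F)$. By the previous paragraph, the crystalline class of such an $x$ comes from $\ol Z$. Morrow \cite[Corollary~1.5]{Mor} proves the following over a perfect field: if the crystalline class of a $\Q$-line bundle on a smooth ample divisor comes from the ambient smooth projective variety, then it is the restriction of the class of a $\Q$-line bundle on that variety.

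Apply this to each section in turn. At each stage, injectivity shows that the class of the extension again comes from $\ol Z$. We obtain $\tilde x\in(\NS\ol Z)\otimes\Q$ restricting to $x$. By injectivity once more, $\tilde x\in A_m(Z)$.
\end{proof}

\section{Algorithms}

\subsection{Known algorithms}

Fields, varieties, and Galois modules are represented as in \cite[Section~7.1]{PTvL}. We use the following tools.
\begin{enumerate}[\upshape (K1)]
\item The Betti numbers of a nice variety are computable. Over a finite field, so are its zeta function and hence the characteristic polynomial of $\Fr$ on each $\HH^j$ \cite[Propositions~8.1 and~8.2]{PTvL}.
\item Intersection numbers and intersection products of cycles on a nice variety are computable \cite[Lemma~8.7 and Remark~8.18]{PTvL}. Hence so are composites of correspondences and their values on divisors.
\item For any variety $X$, the groups $\HH^j(\ol X,\Z/\ell^n\Z)$ and the maps induced by morphisms are computable \cite[0.1 and 0.6]{MO}. For nice $X$, so are the Galois action on them and the torsion in $\HH^j(\ol X,\Z_\ell)$ \cite[Propositions~7.7 and~8.3]{PTvL}.
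\item For nice $X$ and any $i$, one can compute a finite extension of $k$ whose Galois group fixes all Tate classes of degree $2i$. One can also list integers whose minimum is the dimension of the space of these classes \cite[Lemma~5.5 and the proof of Theorem~8.15(a)]{PTvL}.
\item One can list integers whose maximum is $\rk\NS\Xsep$. Given this rank, one can compute the $G_k$-module $\NS\Xsep$ and the map sending a divisor to its class \cite[Corollary~8.14 and Theorem~8.33(b)]{PTvL}.
\end{enumerate}
An object that is known to exist, and whose required properties can be tested, is found by enumeration.

\subsection{Testing a correspondence on a surface}

Keep the notation of Section~\ref{S:bound}.

\begin{lemma}\label{L:list}
Given $Y$ and an integer $R$, one can compute a finite set of divisors on $\ol Y$ whose span in $N$ contains $h$ and every $x$ with $x.h=0$ and $-x^2\le R$.
\end{lemma}

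\begin{proof}
Let $K$ be the canonical class. For such an $x$, the Hodge index theorem gives
\[
 0\le -x^2\le R,\qquad (x.K)^2\le R\bigl((K.h)^2/\delta-K^2\bigr).
\]
So the pair $(x^2,x.K)$ lies in a computable finite set. Choose an integer $a>\max(0,K.h/\delta)$ such that $\chi(\mathcal O_Y)+\frac12(x+ah).(x+ah-K)>0$ for all these pairs. By Riemann--Roch and Serre duality, each $x+ah$ is the class of an effective divisor $D$. Its Hilbert polynomial $(D.h)T-\frac12D.(D+K)$ belongs to a computable finite list.

Compute the Hilbert schemes of $Y$ for these polynomials \cite[Lemma~8.23]{PTvL}. Choose a point on each geometric connected component, and keep those points that are divisors \cite[Lemma~8.27]{PTvL}. Divisors form an open and closed subscheme of the Hilbert scheme \cite[Lemma~8.24]{PTvL}, and their numerical class is constant on each connected component. So the divisors kept, together with a hyperplane section, form a set as required.
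\end{proof}

\begin{theorem}\label{T:surface}
There is an algorithm that takes a nice surface $Y$ over a finite field and a correspondence $\gamma$ on $Y$, and decides whether $\gamma$ is invertible on $V(Y)/A(Y)$.
\end{theorem}

\begin{proof}
The characteristic polynomials of $\Fr$ in different degrees are pairwise coprime. So by (K1) we can find $\Pi\in\Q[T]$ such that $\Pi(\Fr)$ is the identity on $\HH^2$ and zero in the other degrees. By the Lefschetz formula, $\tr(\theta^j\mid V(Y))$ is the intersection number of $\theta^j\Pi(\Fr)$ with $\Delta$. Thus (K2) and Newton's identities give $u$, $Q$, and $R$.

Lemma~\ref{L:list} gives a space $L$ as in Proposition~\ref{P:bound}, and (K2) gives divisors spanning $Q(\theta)L$. This space contains $h$, so its dimension is the rank of their intersection matrix. Compare this rank with $u$.
\end{proof}

\subsection{Deciding the Tate conjecture for divisors}

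\begin{theorem}\label{T:finite}
There is an algorithm that takes a nice variety $X$ over a finite field and an integer $m\ge1$, and decides whether $t_m(X)=0$.
\end{theorem}

\begin{proof}
If $\dim X\le1$, then $t_m(X)=0$. If $\dim X=2$, apply Theorem~\ref{T:surface} to $\gamma=q^{\deg\Phi_m}\Phi_m(\Fr/q)$. If $\dim X\ge3$, search for an $m$-good surface $Y$, using (K1) to test the condition on dimensions. By Proposition~\ref{P:good}, the search succeeds and $t_m(X)=t_m(Y)$.
\end{proof}

\begin{theorem}\label{T:decide}
There is an algorithm that takes a finitely generated field $k$ of characteristic $p>0$, a nice $k$-variety $X$, and a prime $\ell\ne p$, and decides whether $\rmT^1(X,\ell)$ holds.
\end{theorem}

\begin{proof}
If $k$ is finite, apply Theorem~\ref{T:finite} for each $m$ with $V_m(X)\ne0$. So assume that $k$ is infinite and $\dim X\ge2$.

Let $V^0(X)$ be the space of classes in $V(X)$ that are fixed by $G_{k\F}$ for some finite field $\F$. By averaging, $V^0(X)\cap A(X)$ is spanned by divisors defined over the fields $k\F$. Consider the condition
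\begin{equation}\label{E:star}
 V^0(X)\subseteq A(X).
\end{equation}
It is unaffected by finite extensions of the constant field. By (K4) we may enlarge $k$ so that $V^0(X)$ is the space of all Tate classes. It therefore suffices to decide \eqref{E:star} for every pair $(k,X)$.

\medskip\noindent\emph{Step 1: reduction to a surface.}
If $\dim X\ge3$, let $X'$ be the generic quadric section of $X$. It is a nice variety over a purely transcendental extension $k'$ of $k$. Restriction identifies $V(X)$ with the part of $V(X')$ fixed by $G_{k'k^{\operatorname{sep}}}$. This is weak Lefschetz if $\dim X\ge4$, and follows from \cite[4.3.9]{Del} if $\dim X=3$. Hence $V^0(X')=V^0(X)$.

The total space of the family of quadric sections is a projective bundle over $X$. It follows that $\Pic X_{k\F}\to\Pic X'_{k'\F}$ is surjective for each $\F$. So \eqref{E:star} holds for $X$ if and only if it holds for $X'$. Repeating this, we may assume that $\dim X=2$.

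\medskip\noindent\emph{Step 2: reduction to a global field.}
Spread $X$ out to a smooth projective family over a smooth affine geometrically connected $\F_q$-variety $B$ with function field $k$. Suppose that $\dim B\ge2$. Using (K3) and shrinking $B$, compute a connected finite \'etale Galois cover $B'\to\ol B$ such that $\pi_1(B')$ acts trivially on $\HH^2(\ol X,\Z/\ell\Z)$. Then $\pi_1(B')$ acts on $V(X)$ through a pro-$\ell$ group.

Enlarging $\F_q$ as needed, search for a smooth geometrically connected curve $B_1\subseteq B$ such that
\begin{itemize}
\item $B_1'=\ol B_1\times_{\ol B}B'$ is connected, and
\item $\HH^1(B',\Z/\ell\Z)\to\HH^1(B_1',\Z/\ell\Z)$ is injective.
\end{itemize}
These conditions can be tested by (K3). To see that such a curve exists, let $B''\to B'$ be the maximal elementary abelian \'etale $\ell$-cover, which is finite. By Bertini's irreducibility theorem \cite[Th\'eor\`eme~6.3]{Jou}, a general linear curve section of $\ol B$ has irreducible preimage in $B''$, and this implies both conditions.

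A homomorphism to a pro-$\ell$ group is surjective if it is so on the Frattini quotient. Hence $\pi_1(B_1')$ and $\pi_1(B')$ have the same image in $\operatorname{GL}(V(X))$. Since $B_1'$ is connected, the same holds for $\pi_1(\ol B_1)$ and $\pi_1(\ol B)$, and therefore for $\pi_1(B_1)$ and $\pi_1(B)$. Let $X_1$ be the fiber over the generic point of $B_1$. Then specialization identifies $V^0(X)$ with $V^0(X_1)$.

It also identifies $A(X)$ with $A(X_1)$. Indeed, Ambrosi's main theorem \cite[\S1.4.2]{Amb2} concerns a smooth projective family over a smooth geometrically connected variety over a finitely generated field. It says that specialization is an isomorphism on geometric N\'eron--Severi groups tensored with $\Q$ at every point whose Galois image on $\HH^2$ is open in that of the base. So we may replace $X$ by $X_1$.

\medskip\noindent\emph{Step 3: passage to a threefold.}
Now $k=\F_q(B)$ for a nice curve $B$. By \cite{CP}, a projective threefold over a finite field has a projective resolution that is an isomorphism over its smooth locus. So we can find a nice threefold $Z$ and a morphism $f\colon Z\to B$ with generic fiber $X$. Enlarge $\F_q$ so that $1$ is the only root of unity that is an eigenvalue of $F$ on $V(Z)$. Then $A(Z)=A_1(Z)$.

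Find a $1$-good surface $Y\subseteq Z$ whose generic fiber $C$ over $B$ is smooth, and replace $\F_q$ by its field of definition. Such a $Y$ exists by Proposition~\ref{P:good}(a), applied to a smooth fiber of $f$. Let $B^\circ\subseteq B$ be a dense affine open over which $Y$ and $Z$ are smooth, and let $Z^\circ=f^{-1}(B^\circ)$. The Leray spectral sequence gives
\begin{equation}\label{E:Leray}
 0\to\HH^1(\ol{B^\circ},R^1f_*\Q_\ell(1))\to\HH^2(\ol{Z^\circ},\Q_\ell(1))\to I\to0,
\end{equation}
where $I=V(X)^{\pi_1(\ol{B^\circ})}$ is pure of weight $0$.

The kernel of $V(Z)\to\HH^2(\ol{Z^\circ},\Q_\ell(1))$ is spanned by components of fibers. Its cokernel has positive weights, by duality and \cite[3.3.1]{Del}. Hence the restriction map $r\colon V(Z)\to I$ is surjective. It maps $V_1(Z)$ onto the generalized $1$-eigenspace $I_1$ of $F$ on $I$. Moreover,
\[
 V^0(X)=I^F\qquad\text{and}\qquad V^0(X)\cap A(X)=r(A(Z)).
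\]
If \eqref{E:star} holds, then $I^F=r(A(Z))$ is nondegenerate by the Hodge index theorem. Its orthogonal complement in $I$ is then an $F$-stable complement without nonzero fixed vectors, so $I_1=I^F$. Thus \eqref{E:star} is equivalent to $I_1=r(A(Z))$, that is, to
\begin{equation}\label{E:J}
 V_1(Z)=J+A(Z),\qquad\text{where } J=V_1(Z)\cap\ker r .
\end{equation}

\medskip\noindent\emph{Step 4: describing $J$ by a correspondence.}
A divisor $D$ on $C\times_kX$ induces maps $D_*\colon\HH^j(\ol C,\Q_\ell)\to\HH^j(\ol X,\Q_\ell)$. Search for $D$ such that the composite
\[
 \varepsilon\colon\HH^1(\ol X,\Q_\ell)\to\HH^1(\ol C,\Q_\ell)\xrightarrow{D_*}\HH^1(\ol X,\Q_\ell)
\]
is bijective.

Such a $D$ exists. Take a $k$-morphism $a$ from $X$ to its Albanese variety that is an isomorphism on $\HH^1(-,\Q_\ell)$, and pull back an ample line bundle by $(c,x)\mapsto a(c)+a(x)$. Then $\varepsilon$ is bijective because the polarization is nondegenerate and, by hard Lefschetz, so is the cup product of $\ol C$ restricted to $\HH^1(\ol X,\Q_\ell)$.

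The condition can also be tested. It says that the endomorphism of $\HH^1(\ol C,\Q_\ell)$ given by the class $D|_{C\times C}$ has exactly $b_1(X)$ nonzero eigenvalues, counted with multiplicity. The characteristic polynomial of this endomorphism is computable from (K2) and the Lefschetz formula on $C\times C$.

The closure of $D$ in $Y\times Z$ is a $3$-cycle over $\F_q$, and it induces an $F$-equivariant map $\Gamma\colon V(Y)\to V(Z)$. Over $B^\circ$, this map is induced by a morphism $R(f|_Y)_*\Q_\ell\to Rf_*\Q_\ell$ with generic stalk $D_*$. So it is compatible with \eqref{E:Leray} and its analogue for $Y$. We claim that
\begin{equation}\label{E:Gamma}
 J+A(Z)=\Gamma V_1(Y)+A(Z).
\end{equation}
Let $y\in V_1(Y)$. Its restriction to $C$ is a multiple of the class of a closed point. So $r(\Gamma y)=D_*(y|_C)$ is a multiple of the class of a divisor on $X$, and therefore lies in $r(A(Z))$. This proves the inclusion $\supseteq$.

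For the other inclusion, consider the operator $z\mapsto\Gamma(z|_Y)$. It preserves $J$, since $r(\Gamma(z|_Y))=D_*(r(z)|_C)$. The image $J^\circ$ of $J$ in $\HH^2(\ol{Z^\circ},\Q_\ell(1))$ lies in the first term of \eqref{E:Leray}. On that term the operator is induced by the automorphism $\varepsilon$ of $R^1f_*\Q_\ell$. So it is injective on $J^\circ$, hence surjective. Thus every element of $J$ differs from an element of $\Gamma V_1(Y)$ by a combination of components of fibers. This proves \eqref{E:Gamma}.

\medskip\noindent\emph{Step 5: the test.}
By (K2), compute the correspondence $\gamma$ on $Y$ obtained by restricting the $3$-cycle to $Y\times Y$, so that $\gamma(y)=(\Gamma y)|_Y$. By \eqref{E:J}, \eqref{E:Gamma}, and Proposition~\ref{P:good}(b), condition \eqref{E:star} holds if and only if $\gamma$ is surjective on $V_1(Y)/A_1(Y)$.

Equivalently, the commuting operators $\Fr-q$ and $\gamma$ on $V(Y)/A(Y)$ do not have $(0,0)$ as a joint eigenvalue. There are at most $b_2(Y)$ joint eigenvalues. So this holds if and only if $\Fr-q+c\gamma$ is invertible on $V(Y)/A(Y)$ for some $c\in\{0,1,\dots,b_2(Y)\}$. Theorem~\ref{T:surface} decides this.
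\end{proof}

\subsection{Computing the N\'eron--Severi group}

\begin{theorem}\label{T:NS}
There is an algorithm that takes a finitely generated field $k$ of characteristic $p>0$, a nice $k$-variety $X$, and a prime $\ell\ne p$, with the following properties. If it halts, it returns the $G_k$-module $\NS\Xsep$ and the map sending a divisor to its class. It halts in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item the defect of $X$ is at most $1$;
\item $k$ is finite and $t_m(X)\le1$ for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
We list upper bounds for $\rho=\rk\NS\Xsep$, each valid unconditionally. First run Theorem~\ref{T:decide}. If $\rmT^1(X,\ell)$ holds, list the integers of (K4). If it fails, list those integers decreased by $1$. In case (a), one of the listed integers equals $\rho$.

If $k$ is finite, use Theorem~\ref{T:finite} to compute the further upper bound
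\[
 \sum_m\bigl(\dim V_m(X)-\min(t_m(X),1)\deg\Phi_m\bigr).
\]
In case (b), it equals $\rho$.

Meanwhile list the lower bounds of (K5). When a lower bound meets an upper bound, we know $\rho$, and (K5) completes the computation.
\end{proof}

\subsection{Computing the rank of $\Num^i\Xsep$}

Here $k$ may have any characteristic. The idea is to certify the independence of cycles in cohomology, where \cite{PTvL} certifies it by intersection numbers.

\begin{theorem}\label{T:Num}
There is an algorithm that takes a finitely generated field $k$, a nice $k$-variety $X$ of dimension $d$, an integer $i$ with $0\le i\le d/2$, and a prime $\ell$ invertible in $k$, and halts if and only if $\rmT^i(X,\ell)$ holds. When it halts, it returns $\rk\Num^i\Xsep=\rk\Num^{d-i}\Xsep$ and reports whether $\rmE^i(X,\ell)$ holds.
\end{theorem}

\begin{proof}
Let $H=\HH^{2i}(\ol X,\Z_\ell(i))$, and let $r$ be the dimension of the space of Tate classes. By (K3), compute $t$ such that $\ell^t$ kills the torsion of $H$. Given integral subvarieties $z_1,\dots,z_s\subseteq\ol X$ of codimension $i$, let $S\subseteq H$ be the $\Z_\ell$-span of their classes. Then $\rk S\le r$, and equality holds for some list if and only if $\rmT^i(X,\ell)$ holds.

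By purity \cite[VI.9.1]{Mil80}, the group
\[
 S_n=\ker\Bigl(\HH^{2i}(\ol X,\Z/\ell^n\Z(i))\to\HH^{2i}\bigl(\ol X-\textstyle\bigcup z_j,\Z/\ell^n\Z(i)\bigr)\Bigr)
\]
is generated by the classes of the $z_j$. It is computable by (K3). Since $H/\ell^nH$ embeds in $\HH^{2i}(\ol X,\Z/\ell^n\Z(i))$, we have
\[
 \ell^tS_n\simeq\ell^tS/(\ell^tS\cap\ell^nH).
\]
The module $\ell^tS$ is free of rank $\rk S$, and $\ell^tS\cap\ell^nH\subseteq\ell^{t+1}S$ for large $n$. So the minimal number of generators of $\ell^tS_n$ is at most $\rk S$, with equality for large $n$.

Compute this number for all lists $z_1,\dots,z_s$ and all $n$, while listing the upper bounds for $r$ given by (K4). Stop when two of these bounds agree. This happens if and only if $\rmT^i(X,\ell)$ holds. We then know $r$, and we have cycles $z_j$ that span the Tate classes of degree $2i$.

Let $h$ be a hyperplane class. By hard Lefschetz, the cycles $z_jh^{d-2i}$ span the Tate classes of degree $2d-2i$. All cycle classes are Tate classes, so the intersection pairing between codimensions $i$ and $d-i$ has the same rank as the matrix $(z_j.z_{j'}.h^{d-2i})$. Compute this rank by (K2); it is $\rk\Num^i\Xsep$.

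If the rank is $r$, then the pairing on Tate classes is perfect, so $\rmE^i(X,\ell)$ holds. The converse is part of \cite[Proposition~7.13]{PTvL}.
\end{proof}

\begin{remark}
Theorem~\ref{T:Num} also covers the cases $i>d/2$ of \cite[Theorem~8.15(a)]{PTvL}. Indeed, $\rmT^i(X,\ell)$ and $\rmE^i(X,\ell)$ imply that $\rk\Num^{d-i}\Xsep$ is the dimension of the space of Tate classes of degree $2i$. By hard Lefschetz this is also the dimension in degree $2d-2i$, so $\rmT^{d-i}(X,\ell)$ holds.
\end{remark}

\subsection{Surfaces in $\PP^3$ and Jacobians}

We end with two applications in which no conjecture appears.

\begin{corollary}\label{C:P3}
Fix an odd prime $p$ and a degree $\delta\ge4$. As $n\to\infty$, the proportion of smooth surfaces $X\subseteq\PP^3$ of degree $\delta$ over $\F_{p^n}$ for which the algorithm of Theorem~\ref{T:NS} halts and returns $\NS\Xsep$ tends to $1$.
\end{corollary}

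\begin{proof}
If $F$ has distinct eigenvalues on the primitive part of $V(X)$, then $t_m(X)\le1$ for all $m$, so the algorithm halts. The geometric monodromy group of the primitive cohomology in the universal family is the full orthogonal group \cite[Theorem~11.4.9]{KS}. By Deligne's equidistribution theorem \cite[Theorem~9.2.6]{KS}, the Frobenius classes become equidistributed in the compact group $\operatorname{O}(b_2-1)$. Each component of that group contains an element with distinct eigenvalues, so the elements with a repeated eigenvalue form a closed set of measure $0$.
\end{proof}

\begin{corollary}\label{C:Jac}
There is an algorithm that takes a nice curve over a global function field $k$ whose Jacobian $J$ satisfies $\operatorname{ord}_{s=1}L(J,s)\le1$, and returns $\rk J(k)$.
\end{corollary}

\begin{proof}
Find a regular projective model $Y$ of the curve; it is a nice surface over the constant field of $k$. Let $f_v$ be the number of irreducible components of the fiber at a place $v$. The Shioda--Tate formula and its analogue for $L$-functions (see \cite{Tat,Ulm}) give
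\[
 \rk J(k)=\dim A_1(Y)-2-\sum_v(f_v-1),\qquad t_1(Y)=\operatorname{ord}_{s=1}L(J,s)-\rk J(k).
\]
Hence $t_1(Y)\le1$, and Theorem~\ref{T:finite} determines it. By (K1) we then know $\dim A_1(Y)=\dim V_1(Y)-t_1(Y)$.
\end{proof}

\begin{thebibliography}{CTTV}

\bibitem[Amb1]{Amb1} E. Ambrosi, \emph{A note on the behaviour of the Tate conjecture under finitely generated field extensions}, arXiv:1810.06480.

\bibitem[Amb2]{Amb2} E. Ambrosi, \emph{Specialization of N\'eron--Severi groups in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023); arXiv:1810.06481.

\bibitem[CTTV]{CTTV} V. Cantoral-Farf\'an, Y. Tang, S. Tanimoto, and E. Visse, \emph{Effective bounds for Brauer groups of Kummer surfaces over number fields}, arXiv:1606.06074.

\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic II}, J. Algebra \textbf{321} (2009), 1836--1976.

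\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[GM]{GM} H. Gillet and W. Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. \textbf{55} (1987), 501--538.

\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{12} (1979), 501--661.

\bibitem[Jou]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Kah]{Kah} B. Kahn, \emph{Sur la conjecture de Tate pour les diviseurs}, arXiv:2205.05287.

\bibitem[Kat]{Kat} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[KM]{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

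\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem[KV]{KV} H. J. Kweon and M. Venkatesh, \emph{Computing Picard schemes}, arXiv:2601.16505.

\bibitem[MO]{MO} D. Madore and F. Orgogozo, \emph{Calculabilit\'e de la cohomologie \'etale modulo $\ell$}, Algebra Number Theory \textbf{9} (2015); arXiv:1304.5376.

\bibitem[Man]{Man} Yu. I. Manin, \emph{Cyclotomic fields and modular curves}, Russian Math. Surveys \textbf{26} (1971), no.~6, 7--78.

\bibitem[Mil75]{Mil75} J. S. Milne, \emph{On a conjecture of Artin and Tate}, Ann. of Math. (2) \textbf{102} (1975), 517--533.

\bibitem[Mil80]{Mil80} J. S. Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem[Mor]{Mor} M. Morrow, \emph{A variational Tate conjecture in crystalline cohomology}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1408.6783.

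\bibitem[Mur]{Mur} J. P. Murre, \emph{On the motive of an algebraic surface}, J. reine angew. Math. \textbf{409} (1990), 190--204.

\bibitem[PTvL]{PTvL} B. Poonen, D. Testa, and R. van Luijk, \emph{Computing N\'eron--Severi groups and cycle class groups}, Compos. Math. \textbf{151} (2015), 713--734.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[Tat]{Tat} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp.~306, 1966.

\bibitem[Ulm]{Ulm} D. Ulmer, \emph{CRM lectures on curves and Jacobians over function fields}, arXiv:1203.5573.

\end{thebibliography}

\end{document}
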